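\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cp}{\mathbb{C}_p}

\title{A summation method for cyclotomic $p$-adic multi-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cyclotomic $p$-adic multi-zeta values of every depth are obtained by inserting explicit rational weights in the series which define their complex counterparts. The weights depend only on $p$, and the formulas involve no induction on the depth. We treat both the coefficients of the crystalline frobenius and those of the frobenius invariant path. For the latter, the order of the roots of unity may be divisible by $p$. The proof combines rigid analytic estimates with Rodrigues operators.
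\end{abstract}

\maketitle

\section{Introduction}

Let $M\geq 1$ and let $\zeta$ be a primitive $M$-th root of unity. A de Rham path on $\mathbb{G}_m\setminus\mu_M$ is a group-like series in non-commuting variables $e_0,\dots,e_M$, where $e_0$ is the residue at $0$ and $e_i$ is the residue at $\zeta^i$. We write $\alpha[w]$ for the coefficient in such a series $\alpha$ of the monomial
\begin{equation}\label{word}
w=e_0^{s_m-1}e_{i_m}\cdots e_0^{s_1-1}e_{i_1},\qquad m\geq1,\quad s_j\geq 1,\quad 1\leq i_j\leq M .
\end{equation}
Its depth is $m$ and its weight is $s_1+\cdots+s_m$. Put $n_0=0$ and $d_j=n_j-n_{j-1}$. Over $\mathbb{C}$, and for $s_m>1$, the coefficient of $w$ in the straight path from $0$ to $\zeta^i$ is the cyclotomic multi-zeta value
$$
(-1)^m\sum_{0<n_1<\cdots<n_m}\frac{\zeta^{(i-i_1)d_1+\cdots+(i-i_m)d_m}}{n_1^{s_1}\cdots n_m^{s_m}}
$$
\cite[Proposition 5.17]{DG}.

This path has two $p$-adic analogs. The first, defined when $p\nmid M$, is the series $g_i$ obtained by applying the crystalline frobenius to a canonical de Rham path \cite[\S 2.2.3]{U2}. The second is the frobenius invariant path $\Phi_i$, whose coefficients are iterated Coleman integrals \cite{Fu}, \cite{Ya}. It makes sense for every $M$ (\S\ref{invariant path}). The series above diverges $p$-adically, and Deligne and Goncharov asked for $p$-adic expressions to take its place \cite[\S 5.28]{DG}.

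\"Unver expressed the depth two coefficients $g_i[e_je_0^{s-1}e_ke_0^{t-1}]$, for distinct $i,j,k$, as polynomials in limits of regularized iterated sums \cite[Theorem 6.4.3]{U2}. He later extended this to all depths by an inductive procedure \cite{U3}. Jarossay computed the frobenius, its iterates and the invariant path in all depths. His formulas use infinite sums of multiple harmonic sums and certain group actions on them \cite{J1}, \cite{J2}, \cite{J3}. For $M=1$, Furusho and Jarossay recently gave a shorter formula \cite{FJ}. It is inductive on the depth, since $p$-adic multi-zeta values of lower depth occur on its right hand side. All of these works assume that $p\nmid M$. For $p\mid M$, Jarossay computes numbers which he defines by extending the differential equation of the frobenius \cite{J4}; we do not compare these with the integrals considered here.

The main result of this paper, Theorem \ref{main}, says that no induction is needed, and that the complex series itself can be summed $p$-adically. We construct rational numbers $\Lambda_\nu(n)$ and $\Gamma_\nu(n)$, which depend only on $p,\nu,n$ and vanish for $n$ large in terms of $\nu$, such that
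$$
\Phi_i[w]=(-1)^m\lim_{\nu\to\infty}\sum_{0<n_1<\cdots<n_m}\Lambda_\nu(n_m)\,
\frac{\zeta^{(i-i_1)d_1+\cdots+(i-i_m)d_m}}{n_1^{s_1}\cdots n_m^{s_m}}
$$
for all $M$, all $i$ and all $w$ as in (\ref{word}). If $p\nmid M$, the same formula with $\Gamma_\nu$ in place of $\Lambda_\nu$ gives $g_i[w]$. The weights are explicit, and we bound the error. The $\Lambda_\nu(n)$ are the finite binomial sums (\ref{def W})--(\ref{def Lambda}). The $\Gamma_\nu(n)$ are less simple: they are given by a finite sequence of differentiations and residues (\S\ref{second functional}).

The method is the following. We use the coordinate $t=z/(z-1)$, as in \cite{FJ}, so that the endpoint of the path is $t=\infty$. The value at $\infty$ of a rigid analytic function is a limit of its Taylor coefficients at $0$, up to sign \cite[\S 3]{U2}. We prove a substitute for this fact which applies directly to iterated integrals. Such an integral is a combination of hyperlogarithms with analytic coefficients. A polynomial in Dwork's operator $\psi$ makes the coefficients of all the non-constant hyperlogarithms vanish at $\infty$; this is a form of Coleman's continuation along frobenius \cite{Co}. A product of Rodrigues operators then annihilates these terms up to a small error. Products of this kind are familiar from the Pad\'e approximation of multiple polylogarithms, see Sorokin \cite{So} and Kawashima \cite{Ka}. When $p\mid M$ the singularities lie on several circles, and we apply the method once for each circle.

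The paper is organized as follows. In \S 2 we recall the definitions of $\Phi_i$ and $g_i$ and fix the notation. In \S 3 we describe the action of $\psi$ on iterated integrals. In \S 4 we construct two linear functionals from Rodrigues operators. We compute the invariant path in \S 5. In \S 6 we compute the frobenius and conclude with Theorem \ref{main}.

\section{The invariant path and the frobenius}

Fix a prime $p$. We work over $\Cp$, with $|p|=p^{-1}$ and $\log p=0$. Write $M=p^{v_0}M_0$ with $p\nmid M_0$, and let $q_0>1$ be the least power of $p$ with $M_0\mid q_0-1$. For a Laurent series $f$, we denote its $n$-th coefficient by $f[n]$.

\subsection{Iterated integrals}\label{iterated}
Let $S\subseteq\Cp$ be a finite set containing $0$. We call a word $u$ in the alphabet $S$ {\it admissible} if it does not end in $0$, and we denote its length by $|u|$. For admissible words we define power series by
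$$
L_\emptyset=1,\qquad L_{au}(t)=\int_0^t L_u(t)\frac{dt}{t-a}.
$$
If the non-zero elements of $S$ are units, then $|1/n|\leq n$ and induction give
\begin{equation}\label{growth}
|L_u[n]|\leq n^{|u|}\qquad(n\geq1).
\end{equation}

For $0<\rho<1$, let
$$
\overline V:=\{t\in\mathbb{P}^1:\ |t-a|>\rho\text{ for all }a\in\mu_{q_0-1}\},\qquad
V:=\{t\in\overline V:\ \rho<|t|<\rho^{-1}\}.
$$
We use the following properties of the ring $\Col(V)$ of Coleman functions on the basic wide open $V$ \cite{Co}, \cite[\S 2]{CdS}.

(a) It is a ring of locally analytic functions containing $\cO(V)$ and $\log t$. Every element of $\Col(V)\,dt$ has a primitive in $\Col(V)$, which is unique up to a constant.

(b) On each of the annuli $\rho<|t|<1$ and $1<|t|<\rho^{-1}$, a Coleman function is a polynomial in $\log t$ with analytic coefficients.

(c) Coleman functions are preserved by restriction to a smaller basic wide open and by pull-back under $t\mapsto t^{q_0}$.

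For $f\in\Col(V)$, we let $f^-$ and $f^+$ be the Laurent series obtained by putting $\log t=0$ in the expansions of $f$ on the inner and the outer annulus. The maps $f\mapsto f^\pm$ are ring homomorphisms.

\subsection{The invariant path}\label{invariant path}
Let $\omega_0=d\log z$, $\omega_i=d\log(z-\zeta^i)$ for $1\leq i\leq M$, and $\Omega=\sum_i e_i\omega_i$. Let $\Li$ be the solution of $d\,\Li=\Omega\cdot\Li$ on $0<|z|<1$ which is of the form $(1+O(z))\exp(e_0\log z)$. For $w$ as in (\ref{word}),
\begin{equation}\label{series}
\Li[w]=(-1)^m\sum_{0<n_1<\cdots<n_m}\frac{\zeta^{-i_1d_1-\cdots-i_md_m}}{n_1^{s_1}\cdots n_m^{s_m}}\,z^{n_m}=:\sum_{n\geq1}a_n(w)z^n .
\end{equation}
From now on we regard $\Li$ as a function of $t=z/(z-1)$. The points $z=0,1$ become $t=0,\infty$. With $b_0=0$ and $b_i=\zeta^i/(\zeta^i-1)$ for $0<i<M$, we have
\begin{equation}\label{forms}
\omega_i=\frac{dt}{t-b_i}-\frac{dt}{t-1}\quad(0\leq i<M),\qquad \omega_M=-\frac{dt}{t-1}.
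\end{equation}

To locate the poles, choose for each $j\geq1$ a number $c_j$ with
$$
c_j^{(p-1)p^{j-1}}=-1/p .
$$
Then $\log c_j=0$ and $p\geq|c_1|>|c_2|>\cdots>1$. Let $0<i<M$ and $\xi=\zeta^i$. If the order of $\xi$ is not a power of $p$, then $b_i$ is a unit with residue class in $\mathbb{F}_{q_0}$. Suppose that the order is $p^j$. The product of the $1-\xi^a$ over $a\in(\mathbb{Z}/p^j)^\times$ is $p$, and $(1-\xi^a)/(1-\xi)$ reduces to $a$. By Wilson's theorem, $(b_i/c_j)^{(p-1)p^{j-1}}$ reduces to $1$. Hence $b_i/c_j$ is a unit with residue class in $\mathbb{F}_p$.

The poles other than $0$ and $\infty$ therefore lie on the circles $|t|=|c|$, for $c=1,c_{v_0},\dots,c_1$, in order of increasing radius. We fix $\rho$ so close to $1$ that none of the corresponding sets $cV$ contains a pole, and that $|\eta-1|\leq\rho$ for all $\eta\in\mu_{q_0}$.

We continue $\Li$ outwards from the disc $|t|<1$. Across the circle $|t|=|c|$, we continue it as an iterated Coleman integral on $cV$. On the open annulus up to the next circle, we continue it as a polynomial in $\log t=\log(t/c)$ with analytic coefficients. At each step the constants of integration are determined on the overlap. Beyond the last circle, each coefficient of $\Li$ is a polynomial in $\log t$ over the power series in $1/t$. We let $\Phi$ be the result of putting $\log t=0$ and $1/t=0$. This is the regularized value of $\Li$ at $z=1$. The regularized value $\Phi_i$ at $z=\zeta^i$ is obtained from $\Phi$ by the substitution
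\begin{equation}\label{rotation}
e_0\mapsto e_0,\qquad e_j\mapsto e_{i+j}\quad(1\leq j\leq M),
\end{equation}
where $i+j$ is taken modulo $M$ in $\{1,\dots,M\}$.

If $p\nmid M$ there is only one circle, and $\Phi$ is the frobenius invariant path \cite{Be}. Up to sign, its coefficients are the $p$-adic multi-zeta values of \cite{Fu} and the multiple $L$-values of \cite{Ya}. In general, the construction above is the integration of Coleman--de Shalit and Berkovich \cite{CdS}, \cite{Ber}. Since the dual graph is a tree, it agrees with that of Vologodsky \cite{Vo} by \cite{KL}. We will not need this last fact.

\subsection{The frobenius}\label{frobenius}
In this subsection assume that $p\nmid M$. Let $g=g_M$ be the image under the crystalline frobenius of the canonical de Rham path from the tangent vector $1$ at $z=0$ to the tangent vector $1$ at $z=1$. By \cite[\S 2.2.3]{U2}, $g_i$ is obtained from $g$ by (\ref{rotation}), and the frobenius acts on the fundamental group by the algebra automorphism
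$$
F_*(e_0)=pe_0,\qquad F_*(e_i)=p\,g_{\overline i}^{-1}e_{\overline i}\,g_{\overline i}\quad(\overline i\equiv pi\bmod M).
$$

The frobenius can be computed with any local lifting which is compatible with the log structure. At a tangential basepoint it is induced by this lifting, provided that the principal part of the lifting fixes the tangent vector \cite[\S 2.4.2, \S 3.2]{U1}, \cite[\S 2.2.4]{U2}. We take $\cF(t)=t^p$, that is, $z\mapsto z^p/(z^p-(z-1)^p)$. It preserves the affinoid $\mathcal{U}$ obtained by removing the residue discs of $1,b_1,\dots,b_{M-1}$ from the projective $t$-line. Its principal parts at $z=0$ and $z=1$ are $\pm z^p$ and $(z-1)^p$, and the sign has no effect since $\log(-1)=0$. Applying the frobenius to the canonical path with a variable endpoint therefore gives a series $G$ with coefficients in $\cO(\mathcal{U})$ such that
\begin{equation}\label{diff eq}
dG=\cF^*(\Omega)\,G-G\,F_*(\Omega),\qquad G|_{t=0}=1,\qquad G|_{t=\infty}=g .
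\end{equation}
This is the fundamental differential equation of \cite[\S 2.2.4]{U2} for the lifting $\cF$. For $M=1$, compare \cite[\S 1]{FJ}.

\begin{lemma}\label{pullback}
There is a $\sigma_1<1$, depending only on $p$ and $M$, with the following property. If $w$ is as in (\ref{word}) and has weight $\ell$, then
$$
\Li[w](t^p)=\sum_{|u|\leq\ell}r_u(t)L_u(t),\qquad r_\emptyset(\infty)=g[w].
$$
Here $u$ runs over admissible words in $\{0,1,b_1,\dots,b_{M-1}\}$, and each $r_u$ has an expansion
$$
r_u=r_u(\infty)+\sum_{a\in\{1,b_1,\dots,b_{M-1}\}}\ \sum_{j\geq1}\frac{\alpha_{u,a,j}}{(t-a)^j},\qquad |\alpha_{u,a,j}|=O(\sigma_1^j).
$$
\end{lemma}

\begin{proof}
Both $\Li(t^p)$ and $G\cdot F_*(\Li)$ satisfy $dY=\cF^*(\Omega)Y$ and are of the form $(1+O(t))\exp(pe_0\log t)$, so they are equal. Thus
$$
\Li[w](t^p)=\sum_{w'}\big(G\cdot F_*(w')\big)[w]\cdot\Li[w'](t),
$$
where $w'$ runs over the monomials of weight at most $\ell$. The term with $w'=1$ is $G[w]$. If $w'$ ends in $e_0$, then so does every monomial of $G\cdot F_*(w')$, and the term vanishes. For the other $w'$, (\ref{forms}) shows that $\Li[w']$ is a linear combination of the $L_u$ with $u$ admissible and non-empty. This gives the formula with $r_\emptyset=G[w]$, each $r_u$ being a linear combination of coefficients of $G$.

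Every element of $\cO(\mathcal{U})$ has a Mittag-Leffler expansion of the stated shape \cite[\S 2.2]{FP}, so only the estimate remains. Choose $\rho_1<1$ such that the poles of $\cF^*\Omega$ other than $0,\infty$ lie in the discs $|t-a|\leq\rho_1$. We claim that the coefficients of $G$ are analytic outside these discs. If this holds in smaller weights, then by (\ref{diff eq}) it holds for the derivative of a given coefficient. Since $|1/j|\leq j$, termwise integration shows that it holds for the coefficient itself. So any $\sigma_1\in(\rho_1,1)$ will do.
\end{proof}

\subsection{Notation}
Let $q>1$ be a power of $p$, and let $\nu\geq1$ and $v\geq0$ be integers. For $n\geq0$ we define the integer
\begin{equation}\label{def W}
W_{q,\nu}(n):=(-1)^n\sum_{n=l_\nu\geq\cdots\geq l_{2\nu+1}=0}\ \prod_{j=\nu}^{2\nu}\binom{q^j}{l_j-l_{j+1}}\binom{(q-1)l_{j+1}+q^{j+1}}{q^{j+1}} .
\end{equation}
We have $W_{q,\nu}(0)=1$, and $W_{q,\nu}(n)=0$ unless $(q-1)n<q^{2\nu+1}$. We define polynomials
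\begin{align}
E_{q,\nu}(X)&:=\prod_{j=1}^{\nu}\frac{1-q^jX}{1-q^j},\label{def E}\\
A_{q,\nu}(X)&:=\sum_{j=0}^{\nu}\sum_{n\geq0}E_{q,\nu}[j]\,W_{q,\nu}(n)\,X^{(q-1)q^{\nu+j}n},\label{def A}\\
A_{q,v,\nu}(X)&:=A_{q,5^v\nu}(X)\prod_{j=1}^{v}A_{q,5^{j-1}\nu}(c_jX),\label{def total}
\end{align}
and for $n\geq1$ we put
\begin{equation}\label{def Lambda}
\Lambda_{q,v,\nu}(n):=(-1)^n\sum_{l\geq n}\binom{l-1}{n-1}A_{q,v,\nu}[l].
\end{equation}
The polynomial $A_{q,\nu}$ has $p$-integral rational coefficients, constant term $1$, and degree less than $q^{4\nu+1}$. All of its exponents are multiples of $(q-1)q^\nu$. Hence the powers of $c_j$ which occur in (\ref{def total}) are powers of $-1/p$, and $\Lambda_{q,v,\nu}(n)$ is rational. When $p\nmid M$ we will be able to take $v=0$, and then $A_{q,0,\nu}=A_{q,\nu}$.

\section{Rigid analytic functions and the operator $\psi$}

Put $T_q:=\mu_{q-1}\cup\{0\}$. We fix $\ell\geq1$ and let $I$ be the set of admissible words of length at most $\ell$ in $T_{q_0}$. For $u\in I$ we regard $L_u$ as the iterated Coleman integral on $V$ which agrees with the power series $L_u$ on the inner annulus. The forms $dt/(t-a)$ have simple poles at $\infty$, so $L_u^+$ is a power series in $1/t$ which converges for $|t|>1$.

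\subsection{Reduction to hyperlogarithms}

\begin{lemma}\label{reduction}
{\rm (i)} Let $f$ be an iterated Coleman integral of at most $\ell$ analytic forms on $V$, with arbitrary constants of integration. Then there are $r_u\in\cO(V)$ such that, for both signs,
$$
f^\pm=\sum_{u\in I}r_u^\pm L_u^\pm .
$$

{\rm (ii)} There is a matrix $h=(h_{uu'})_{u,u'\in I}$ with entries in $\cO(\overline V)$ such that, for both signs,
$$
L_u^\pm(t)=\sum_{u'\in I}h_{uu'}^\pm(t)\,L_{u'}^\pm(t^{q_0}).
$$
Moreover $h_{uu}=q_0^{-|u|}$, and $h_{uu'}=0$ if $u'\neq u$ and $|u'|\geq|u|$.
\end{lemma}

\begin{proof}
Let $\cN_j$ be the $\Cp$-span of the functions $(\log t)^iL_u$ with $u$ admissible and $i+|u|\leq j$. Let $\cM_j$ and $\overline{\cM}_j$ be its spans over $\cO(V)$ and $\cO(\overline V)$. For $a\in T_{q_0}$, the primitives of $(\log t)^iL_u\,dt/(t-a)$ lie in $\cN_{i+|u|+1}$. This is clear if $u=\emptyset$ and $a=0$. Otherwise $au$ is admissible, and it follows from integration by parts and induction on $i$.

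By the Mittag-Leffler expansion, an analytic form on $V$ can be written as $\omega=d\phi+\sum_{a\in T_{q_0}}\alpha_a\,dt/(t-a)$ with $\phi\in\cO(V)$ and $\alpha_a\in\Cp$. For $y\in\cN_j$ we have
$$
\int y\,\omega=\phi y-\int\phi\,dy+\sum_a\alpha_a\int y\,\frac{dt}{t-a},\qquad dy\in\sum_a\cN_{j-1}\frac{dt}{t-a}.
$$
By induction on $j$, the primitives of $\cM_j\,\omega$ lie in $\cM_{j+1}$. So $f\in\cM_\ell$, and putting $\log t=0$ gives (i).

If $\omega$ is analytic on $\overline V$ apart from simple poles at $0$ and $\infty$, then $\phi\in\cO(\overline V)$. The same induction shows that the primitives of $\overline{\cM}_j\,\omega$ lie in $\overline{\cM}_{j+1}$. The pull-back of $dt/(t-a)$ under $t\mapsto t^{q_0}$ is $q_0\,dt/(t-a)+d\phi_a$, where
$$
\phi_a=\sum_{\eta\in\mu_{q_0}}\log\Big(1-\frac{a(\eta-1)}{t-a}\Big)\in\cO(\overline V).
$$
We claim that $L_u(t^{q_0})-q_0^{|u|}L_u(t)\in\overline{\cM}_{|u|-1}$, where $\overline{\cM}_{-1}=0$. Assume this for $u$ and call the difference $y$. By \S\ref{iterated}(c), $L_{au}(t^{q_0})$ is a Coleman primitive of
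$$
\big(q_0^{|u|}L_u+y\big)\Big(q_0\frac{dt}{t-a}+d\phi_a\Big).
$$
The terms containing $y$ have primitives in $\overline{\cM}_{|u|}$, and so does $L_u\,d\phi_a=d(\phi_aL_u)-\phi_a\,dL_u$. This proves the claim for $au$. Putting $\log t=0$ and inverting the resulting triangular matrix gives (ii).
\end{proof}

\subsection{The operator $\psi$}\label{psi}
Fix $\sigma\in p^{\mathbb{Q}}$ with $\rho<\sigma<1$. For $\tau\in p^{\mathbb{Q}}\cup\{0\}$ with $\tau\leq\sigma$, consider the affinoid
$$
U_\tau:=\{t\in\mathbb{P}^1:\ \tau\leq|t|\leq\tau^{-1},\ |t-a|\geq\sigma\text{ for all }a\in\mu_{q_0-1}\}
$$
with its supremum norm $\|\cdot\|_\tau$. Thus $U_\sigma\subseteq V$, and $U_0\subseteq\overline V$ contains $0$ and $\infty$. By the Mittag-Leffler theorem \cite[\S 2.2]{FP}, every $\phi\in\cO(U_\tau)$ can be written as
\begin{equation}\label{ML}
\phi=\alpha+\sum_{a\in\mu_{q_0-1}}\sum_{j\geq1}\frac{\alpha_{a,j}}{(t-a)^j}+\sum_{n\neq0}\beta_nt^n,
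\end{equation}
with $|\alpha|\leq\|\phi\|_\tau$, $|\alpha_{a,j}|\leq\|\phi\|_\tau\sigma^j$ and $|\beta_n|\leq\|\phi\|_\tau\tau^{|n|}$.

Dwork's operator is $(\psi\phi)(t)=q_0^{-1}\sum_{y^{q_0}=t}\phi(y)$. On Laurent series it is given by $(\psi\phi)[n]=\phi[q_0n]$, and it satisfies $\psi(\phi_1(t)\phi_2(t^{q_0}))=\psi(\phi_1)\phi_2$. For $|y|\leq1$ and $a\in\mu_{q_0-1}$ we have $|y^{q_0}-a|\leq|y-a|$. So $y^{q_0}\in U_{\tau^{q_0}}$ implies $y\in U_\tau$, and $\psi$ maps $\cO(U_\tau)$ to $\cO(U_{\tau^{q_0}})$ with norm at most $q_0$.

For a row vector $r=(r_u)\in\cO(U_\tau)^I$, we put
$$
\|r\|_\tau:=\max_u\|r_u\|_\tau,\qquad r^\pm:=\sum_{u\in I}r_u^\pm L_u^\pm,\qquad \Psi r:=\psi(r\cdot h)\in\cO(U_{\tau^{q_0}})^I .
$$
Lemma \ref{reduction}(ii) and the properties of $\psi$ give the following, with $C_1=q_0\max\|h_{uu'}\|_0$.

\begin{lemma}\label{Psi}
We have $(\Psi r)^\pm=\psi(r^\pm)$ and $\|\Psi r\|_{\tau^{q_0}}\leq C_1\|r\|_\tau$, where $C_1$ does not depend on $\tau$. If $\tau=0$, then $(\Psi r)(\infty)=r(\infty)\,h(\infty)$.
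\end{lemma}

\section{Rodrigues operators}

\subsection{Lowering the length}
Let $S\subseteq\Cp$ be a set of $q$ elements which contains $0$, and let $P=\prod_{a\in S}(t-a)$ and $\partial=d/dt$. For $K\geq1$, let $\cE_j(K)$ be the space of series $\sum_{|u|\leq j}\phi_uL_u$, where the $u$ are admissible words in $S$ and the $\phi_u$ are polynomials of degree less than $K$. We put $\cE_{-1}(K)=0$. For a series $f$, a polynomial $\phi$ and $a\in S$, let
$$
D_Kf:=\frac{P^K\partial^Kf}{K!},\qquad
(J_{K,a}\phi)(t):=K\,{\rm res}_{x=a}\frac{(t-x)^{K-1}\phi(x)}{P(x)^K}\,dx .
$$

\begin{lemma}\label{lowering}
The operator $D_K$ maps $\cE_j(K)$ to $\cE_{j-1}(qK)$. More precisely, if $f=\sum_{|u|\leq j}\phi_uL_u$ with $\deg\phi_u<K$, then $D_Kf=\sum_{|u|\leq j-1}\tilde\phi_uL_u$ with $\deg\tilde\phi_u<qK$, and
$$
\phi_{au}=J_{K,a}\tilde\phi_u
$$
for every admissible word $au$ of length $j$.
\end{lemma}

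\begin{proof}
By induction on $i\geq1$, $\partial^iL_{au}$ is the sum of $\partial^i(\log(t-a))\,L_u$ and a combination of the $L_{u'}$ with $|u'|<|u|$. All the coefficients are rational functions whose poles lie in $S$ and have order at most $i$, and which are $O(t^{-i})$ at $\infty$. On the other hand $\partial^{K-i}\phi_u$ has degree less than $i$, and vanishes for $i=0$. By the Leibniz rule, $\partial^Kf$ is a combination of the $L_u$ with $|u|\leq j-1$, whose coefficients have poles of order at most $K$ in $S$ and vanish at $\infty$. Multiplying by $P^K/K!$ gives the polynomials $\tilde\phi_u$.

For $|u|=j-1$, the same computation gives
$$
\frac{\tilde\phi_u}{P^K}=\frac1{K!}\sum_a\partial^K\big(\phi_{au}\log(t-a)\big),
$$
where $a$ runs over the letters for which $au$ is admissible. For $0\leq i<K$ we have
$$
\partial^K\big((t-a)^i\log(t-a)\big)=(-1)^{K-i-1}\,i!\,(K-i-1)!\,(t-a)^{i-K}.
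$$
So only the term indexed by $a$ has a pole at $a$. The coefficient of $(x-a)^{K-i-1}$ in $(t-x)^{K-1}$ is $(-1)^{K-i-1}\binom{K-1}{i}(t-a)^i$. This proves the last formula when $\phi_{au}=(t-a)^i$, and the general case follows by linearity.
\end{proof}

\subsection{The functional $\lambda$}
Here we take $S=T_q$, so that $P=t^q-t$. For a power series $f$, let
$$
R_jf:=\frac{\partial^{q^{j+1}}(P^{q^j}f)}{(q^{j+1})!},\qquad
\lambda_{q,\nu}(f):=(R_{2\nu}\cdots R_{\nu+1}R_\nu f)(0).
$$
The operator $R_j$ preserves exponents modulo $q-1$, and
$$
R_j\,t^{(q-1)n}=\sum_{0\leq l\leq n}(-1)^{n-l}\binom{q^j}{n-l}\binom{(q-1)l+q^{j+1}}{q^{j+1}}t^{(q-1)l}.
$$
Therefore
\begin{equation}\label{lambda}
\lambda_{q,\nu}(f)=\sum_{n\geq0}W_{q,\nu}(n)\,f[(q-1)n].
\end{equation}
We extend $\lambda_{q,\nu}$ to all Laurent series by this formula. Note that $\lambda_{q,\nu}(1)=1$.

\begin{proposition}\label{lambda kills}
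Let $f=\sum_{|u|\leq\nu}r_uL_u$, where the $r_u$ are rational functions which vanish at $\infty$, and whose poles lie in $\mu_{q-1}$ and have order at most $q^\nu$. Then $\lambda_{q,\nu}(f)=0$.
\end{proposition}

\begin{proof}
We have $f\in P^{-q^\nu}\cE_\nu(q^{\nu+1})$ and $R_j=P^{-q^{j+1}}\circ D_{q^{j+1}}\circ P^{q^j}$. By Lemma \ref{lowering}, $R_j$ maps $P^{-q^j}\cE_i(q^{j+1})$ to $P^{-q^{j+1}}\cE_{i-1}(q^{j+2})$. After $\nu+1$ steps we obtain $0$.
\end{proof}

\begin{example}
For $q=2$ we have $(R_1R_0f)(0)=f[0]-7f[1]+12f[2]-6f[3]$. This vanishes for $f=1/(1-t)$, $\log(1-t)/t$ and $\log(1-t)/(1-t)$.
\end{example}

\subsection{The functional $\gamma$}\label{second functional}
For the frobenius we need a functional which extracts $r_\emptyset(\infty)$ even when the other $r_u(\infty)$ are not zero. Here we take
$$
S=S_q:=\{0,1\}\cup\{\xi/(\xi-1):\ \xi\in\mu_{q-1},\ \xi\neq1\}.
$$
These $q$ numbers are integral and have distinct residue classes. We have $P=tB$, where
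$$
B=(t-1)\,\frac{t^{q-1}-(t-1)^{q-1}}{q-1}
$$
is monic of degree $q-1$. Put $K_j=q^{\nu+j}$, and write $(f)_{<K}$ for the sum of the terms of degree less than $K$ of a power series $f$. For $1\leq j\leq\nu$, let
$$
\Pi_jf:=\sum_{u=a_1\cdots a_j}L_u\cdot J_{K_1,a_1}\cdots J_{K_j,a_j}\big((D_{K_j}\cdots D_{K_1}f)_{<K_{j+1}}\big),
$$
where the sum is over the admissible words of length $j$ in $S_q$. We define
\begin{align}
\gamma_{q,\nu}(f)&:=\Big((1-\Pi_1)(1-\Pi_2)\cdots(1-\Pi_\nu)(B^{q^\nu}f)\Big)\big[(q-1)q^\nu\big],\label{def gamma}\\
\Gamma_{q,\nu}(n)&:=(-1)^n\sum_{l\geq n}\binom{l-1}{n-1}\gamma_{q,\nu}(t^{pl}).\label{def Gamma}
\end{align}
By part (ii) of the next proposition, the last sum is finite and rational.

\begin{proposition}\label{gamma extracts}
{\rm (i)} Let $f=\sum_{|u|\leq\nu}r_uL_u$, where the $r_u$ are rational functions which are regular at $\infty$, and whose poles lie in $S_q\setminus\{0\}$ and have order at most $q^\nu$. Then $\gamma_{q,\nu}(f)=r_\emptyset(\infty)$.

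{\rm (ii)} Let $N=q^{2\nu+1}$. Then $\gamma_{q,\nu}(f)$ depends only on $f$ modulo $t^N$. The numbers $\gamma_{q,\nu}(t^n)$ are rational, and $|\gamma_{q,\nu}(t^n)|\leq N^{\nu^2}$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lowering} $j$ times, we see that $\Pi_j$ sends an element $\sum_{|u|\leq j}\phi_uL_u$ of $\cE_j(K_1)$ to $\sum_{|u|=j}\phi_uL_u$. In (i), the $B^{q^\nu}r_u$ are polynomials of degree at most $(q-1)q^\nu<K_1$. So the operators $1-\Pi_\nu,\dots,1-\Pi_1$ successively remove the words of length $\nu,\dots,1$ from $B^{q^\nu}f$, and leave $B^{q^\nu}r_\emptyset$. The coefficient of $t^{(q-1)q^\nu}$ in this polynomial is $r_\emptyset(\infty)$.

Since $D_Kt^n=\binom nKB^Kt^n$ and $K_{j+1}\leq N$, all the operators act on $\Cp[[t]]/(t^N)$. We give this space the maximum norm on the coefficients. The $D_K$ have norm at most $1$. So do the $J_{K,a}$ on polynomials, because $(x-a)/P(x)$ is a power series in $x-a$ with integral coefficients. By (\ref{growth}), $\Pi_j$ has norm at most $N^j$, and the bound follows. Finally, the Galois group of $\mathbb{Q}(\mu_{q-1})/\mathbb{Q}$ permutes $S_q$ and fixes $0$, so $\Pi_j$ preserves $\mathbb{Q}[[t]]$.
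\end{proof}

\section{Computation of the invariant path}

\subsection{Crossing one circle}
The next proposition recovers the outer expansion of an iterated integral from its inner expansion. For a Laurent polynomial $H$, let $\|H\|$ be its supremum norm on $\sigma\leq|t|\leq\sigma^{-1}$.

\begin{proposition}\label{crossing}
Let $f$ be as in Lemma \ref{reduction}{\rm (i)}. There is a constant $C$ such that, for every power $q>1$ of $q_0$, every $\nu\geq\ell$ and every Laurent polynomial $H$,
$$
\Big|\big(A_{q,\nu}(1/t)\,Hf^-\big)[0]-\big(Hf^+\big)[0]\Big|\leq\|H\|\,Q^C\sigma^Q,\qquad Q:=q^\nu .
$$
\end{proposition}

\begin{proof}
We may assume that $\|H\|=1$. We write $X\ll Y$ if $X\leq Q^CY$ for a constant $C$ which does not depend on $q$, $\nu$ or $H$. Since $Q\geq2$, this absorbs constant factors. Put $q=q_0^k$, $E=E_{q,\nu}$ and $\lambda=\lambda_{q,\nu}$. By Lemma \ref{Psi}, the operators $\Psi^n$ with $n\leq k\nu$ have norm $\ll1$.

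By Lemma \ref{reduction}(i), there is an $r\in\cO(U_\sigma)^I$ with $r^\pm=Hf^\pm$ and $\|r\|_\sigma\ll1$. The vector $\Psi^{k\nu}r$ is analytic on $U_{\sigma^Q}$, where it has norm $\ll1$. By (\ref{ML}) we can write $\Psi^{k\nu}r=x+y$ with
$$
x\in\cO(U_0)^I,\quad\|x\|_0\ll1,\qquad y_u=\sum_{i\neq0}\beta_{u,i}t^i,\quad|\beta_{u,i}|\ll\sigma^{Q|i|},
$$
uniformly in $i$. The operator $\psi$ preserves constant terms. So (\ref{def A}), (\ref{lambda}) and Lemma \ref{Psi} give
\begin{align*}
\big(A_{q,\nu}(1/t)\,r^-\big)[0]&=\lambda\big(E(\psi^k)\psi^{k\nu}r^-\big)=\lambda\big(E(\psi^k)x^-\big)+\lambda\big(E(\psi^k)y^-\big),\\
r^+[0]&=x^+[0]+y^+[0].
\end{align*}

We first show that the terms containing $y$ are small. The number $\lambda(E(\psi^k)y^-)$ is a $p$-integral combination of the $y^-[n]$ with $0\leq n\leq Q^4$. For these $n$, (\ref{growth}) gives
$$
|y^-[n]|\ll\sup_{i\geq1}\sigma^{Qi}(n+i)^\ell\leq\sigma^Q(n+1)^\ell\sup_{i\geq1}\sigma^{i-1}i^\ell\ll\sigma^Q .
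$$
Since $L_u^+$ is a power series in $1/t$ which converges for $|t|>1$, we have $|L_u^+[-i]|=O(\sigma^{-i/2})$. Hence $|y^+[0]|\ll\sup_{i\geq1}\sigma^{(Q-1/2)i}\ll\sigma^Q$.

Next let $\tilde x:=E(\Psi^k)x\in\cO(U_0)^I$. Then
$$
\|\tilde x\|_0\ll1,\qquad \tilde x^\pm=E(\psi^k)x^\pm,\qquad \tilde x(\infty)=x(\infty)\,E\big(h(\infty)^k\big).
$$
Suppose that a row vector is supported on the words of length at most $j$. By the shape of $h$, multiplication by $h(\infty)$ preserves this property, and multiplication by $1-q^jh(\infty)^k$ gives a vector supported on the words of length at most $j-1$. Since $\nu\geq\ell$, the polynomial $E$ is divisible by $\prod_{j=1}^\ell(1-q^jX)$. It follows that $\tilde x_u(\infty)=0$ for all $u\neq\emptyset$. Consequently
$$
\tilde x_\emptyset(\infty)=\tilde x^+[0]=E(1)\,x^+[0]=x^+[0].
$$

Now cut the expansion (\ref{ML}) of $\tilde x_u$ at $j=Q$, to get $\tilde x_u=\tilde x_u(\infty)+x_u'+x_u''$. Here $x_u'$ is a rational function as in Proposition \ref{lambda kills}. The Taylor coefficients of $x_u''$ at $0$ are $\ll\sigma^Q$, because those of $(t-a)^{-j}$ are integral. Thus
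$$
\tilde x^-=x^+[0]+\sum_{u\in I}x_u'L_u+\sum_{u\in I}x_u''L_u .
$$
We have $\lambda(1)=1$. Since $T_{q_0}\subseteq T_q$ and $\ell\leq\nu$, $\lambda$ vanishes on the first sum. It has integer weights and involves only coefficients of index less than $Q^3$, so by (\ref{growth}) its value on the second sum is $\ll\sigma^Q$. Therefore $|\lambda(E(\psi^k)x^-)-x^+[0]|\ll\sigma^Q$, which completes the proof.
\end{proof}

\subsection{Crossing all the circles}

\begin{theorem}\label{theorem Phi}
Let $M\geq1$ be arbitrary. There is a $\theta<1$, depending only on $p$ and $M$, with the following property. For every $w$ as in (\ref{word}) there is a $\nu_0$ such that
$$
\Big|\Phi[w]-\sum_{n\geq1}\Lambda_{q,v,\nu}(n)\,a_n(w)\Big|\leq\theta^{q^\nu}
$$
for all $\nu\geq\nu_0$, all powers $q>1$ of $q_0$ and all $v\geq v_0$.
\end{theorem}

\begin{proof}
Let $f=\Li[w]$, and let $\ell$ be the weight of $w$. If $v_0>0$, we take $\sigma$ so close to $1$ that $|c_{v_0+1}|<\sigma|c_{v_0}|$. We assume that $\nu\geq\ell$.

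Put $c_j'=c_j$ for $1\leq j\leq v$, and $c_{v+1}'=1$. For $1\leq j\leq v+1$, let $f_j^-$ and $f_j^+$ be the Laurent series in $t$ obtained by expanding $f$ just inside and just outside the circle $|t|=|c_j'|$, and putting $\log t=0$. Since $v\geq v_0$, these circles contain all the poles other than $0$ and $\infty$. So $f_{v+1}^-$ is the Taylor series of $f$, $f_{j+1}^+=f_j^-$, and $f_1^+[0]=\Phi[w]$. Put
$$
\nu_j:=5^{j-1}\nu,\qquad Q_j:=q^{\nu_j},\qquad H_j:=\prod_{1\leq l<j}A_{q,\nu_l}(c_l'/t).
$$
Then $H_1=1$ and $H_{v+2}=A_{q,v,\nu}(1/t)$. From
\begin{equation}\label{z power}
z^n=(-1)^n\sum_{l\geq n}\binom{l-1}{n-1}t^l
\end{equation}
we get $\sum_n\Lambda_{q,v,\nu}(n)a_n(w)=(H_{v+2}f_{v+1}^-)[0]$. Therefore
$$
\sum_{n\geq1}\Lambda_{q,v,\nu}(n)a_n(w)-\Phi[w]=\sum_{j=1}^{v+1}\Delta_j,\qquad
\Delta_j:=(H_{j+1}f_j^-)[0]-(H_jf_j^+)[0].
$$

For $j\geq2$, the degree of $H_j$ in $1/t$ is at most $2q^{4\nu_{j-1}+1}\leq2^{2-\nu}Q_j$. The $A_{q,\nu_l}$ have $p$-integral coefficients and $|c_l'|\leq p$. So for all $j$ and all $|t|\geq\sigma$,
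$$
|H_j(t)|\leq\kappa^{Q_j},\qquad\kappa:=(p/\sigma)^{2^{2-\nu}}.
$$
We claim that
\begin{equation}\label{Delta}
|\Delta_j|\leq Q_j^C(\kappa\sigma)^{Q_j},
\end{equation}
with $C$ independent of $j,q,v,\nu$.

If $j\leq v_0$ or $j=v+1$, this is Proposition \ref{crossing} in the coordinate $t/c_j'$. Only $v_0+1$ fixed circles occur here, so one constant serves for all of them.

Let $v_0<j\leq v$. Then $f_j^-=f_j^+$ is a fixed Laurent series $\phi$, which converges for $1<|t|<|c_{v_0}|$, or for $|t|>1$ if $v_0=0$. In particular it converges on the circle of radius $R=|c_{v_0+1}|/\sigma$. The polynomial $A_{q,\nu_j}$ has constant term $1$ and no other term of degree less than $Q_j$. Hence
$$
\Delta_j=\sum_{n\geq Q_j}A_{q,\nu_j}[n]\,c_j^n\,(H_j\phi)[n].
$$
We have $|(H_j\phi)[n]|\leq\kappa^{Q_j}R^{-n}\sup_{|t|=R}|\phi|$ and $|c_j|/R\leq\sigma$. This gives (\ref{Delta}).

Fix $\theta\in(\sigma,1)$. We have $Q_j\geq q^\nu\geq2^\nu$, and $\kappa\to1$ as $\nu\to\infty$. So for $\nu$ large, independently of $j,q,v$, the right hand side of (\ref{Delta}) is at most $\theta^{Q_j}\leq\theta^{q^\nu}$. The theorem follows from the ultrametric inequality.
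\end{proof}

\section{Computation of the frobenius}

\subsection{Computation of $g[w]$}

\begin{theorem}\label{theorem g}
Assume that $p\nmid M$. There is a $\theta<1$, depending only on $p$ and $M$, with the following property. For every $w$ as in (\ref{word}) there is a $\nu_0$ such that
$$
\Big|g[w]-\sum_{n\geq1}\Gamma_{q,\nu}(n)\,a_n(w)\Big|\leq\theta^{q^\nu}
$$
for all $\nu\geq\nu_0$ and all powers $q>1$ of $q_0$.
\end{theorem}

\begin{proof}
Let $\ell$ be the weight of $w$, let $\nu\geq\ell$, and put $Q=q^\nu$. By (\ref{z power}) and (\ref{def Gamma}), the sum in the statement is $\gamma_{q,\nu}(\Li[w](t^p))$.

Write $\Li[w](t^p)=\sum_ur_uL_u$ as in Lemma \ref{pullback}. This expression does not depend on $q$ or $\nu$. Since $M\mid q-1$, the letters $0,1,b_1,\dots,b_{M-1}$ belong to $S_q$. Cut the expansion of $r_u$ at $j=Q$, to get $r_u=r_u'+r_u''$. Here $r_u'$ is rational, has poles of order at most $Q$, and satisfies $r_u'(\infty)=r_u(\infty)$. The Taylor coefficients of $r_u''$ at $0$ are $O(\sigma_1^Q)$. By Proposition \ref{gamma extracts}(i),
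$$
\gamma_{q,\nu}\Big(\sum_ur_u'L_u\Big)=r_\emptyset(\infty)=g[w].
$$
By Proposition \ref{gamma extracts}(ii) and (\ref{growth}), with $N=q^{2\nu+1}\leq Q^3$,
$$
\Big|\gamma_{q,\nu}\Big(\sum_ur_u''L_u\Big)\Big|=O\big(Q^{3(\ell+\nu^2)}\sigma_1^Q\big).
$$
Fix $\theta\in(\sigma_1,1)$. Since $\nu\leq\log_2Q$, the last quantity is at most $\theta^Q$ for $\nu$ large, independently of $q$.
\end{proof}

\subsection{The main result}
The estimates in Theorems \ref{theorem Phi} and \ref{theorem g} are uniform in $q$ and $v$. So we can remove the dependence on $M$ by letting these grow with $\nu$. Put
$$
\Lambda_\nu:=\Lambda_{p^{\nu!},\,\nu,\,\nu},\qquad\Gamma_\nu:=\Gamma_{p^{\nu!},\,\nu}.
$$
For any fixed $M$ and all large $\nu$, $p^{\nu!}$ is a power of $q_0$ and $\nu\geq v_0$. Combining the two theorems with (\ref{series}) and (\ref{rotation}), we arrive at the following.

\begin{theorem}\label{main}
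Let $p$ be a prime, let $M\geq1$ and $1\leq i\leq M$, and let $w=e_0^{s_m-1}e_{i_m}\cdots e_0^{s_1-1}e_{i_1}$, with $m\geq1$, $s_j\geq1$ and $1\leq i_j\leq M$. Then
$$
\Phi_i[w]=(-1)^m\lim_{\nu\to\infty}\sum_{0<n_1<\cdots<n_m}\Lambda_\nu(n_m)\,
\frac{\zeta^{(i-i_1)d_1+\cdots+(i-i_m)d_m}}{n_1^{s_1}\cdots n_m^{s_m}} .
$$
If $p\nmid M$, then also
$$
g_i[w]=(-1)^m\lim_{\nu\to\infty}\sum_{0<n_1<\cdots<n_m}\Gamma_\nu(n_m)\,
\frac{\zeta^{(i-i_1)d_1+\cdots+(i-i_m)d_m}}{n_1^{s_1}\cdots n_m^{s_m}} .
$$
All the sums are finite, and the rational weights $\Lambda_\nu(n)$ and $\Gamma_\nu(n)$ do not depend on $M$, $\zeta$, $i$ or $w$.
\end{theorem}

\begin{remark}
(i) The theorem gives all the coefficients of $\Phi_i$ and $g_i$. Each of these is a group-like series $\alpha$ with $\alpha[e_0]=0$ (for $g_i$ see \cite[\S 4.1]{U2}). So $\alpha[e_0^r]=0$ for $r\geq1$, and the shuffle relations give the well-known identity
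$$
\alpha[we_0^r]=\sum_{k_1+\cdots+k_m=r}\ \prod_{j=1}^m\binom{-s_j}{k_j}\ \alpha\big[e_0^{s_m+k_m-1}e_{i_m}\cdots e_0^{s_1+k_1-1}e_{i_1}\big].
$$
For $m=2$ this includes the coefficients $g_i[e_je_0^{s-1}e_ke_0^{t-1}]$ of \cite[Theorem 6.4.3]{U2}, with no restriction on $i,j,k$ or on $s,t\geq1$.

(ii) The proofs of Theorems \ref{theorem Phi} and \ref{theorem g} also apply to the function $z^n$ in place of $\Li[w]$. They show that $\Lambda_\nu(n)\to1$ and $\Gamma_\nu(n)\to1$ for each fixed $n$. So the weights are convergence factors in the sense of the classical theory of divergent series.

(iii) When $p\mid M$, the series $\Phi_i$ depends on the branch of the logarithm. For another branch, choose $\varpi\in\Cp$ with $|\varpi/p-1|<1$ and $\log\varpi=0$, and replace $p$ by $\varpi$ on the right hand side of the equation defining $c_j$. The proof is unchanged, and the weights then lie in $\mathbb{Q}(\varpi)$.
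\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber} V. Berkovich, {\it Integration of one-forms on $p$-adic analytic spaces}, Ann. of Math. Studies 162, Princeton Univ. Press, 2007.

\bibitem{Be} A. Besser, {\it Coleman integration using the Tannakian formalism}, Math. Ann. 322 (2002), 19--48.

\bibitem{Co} R. Coleman, {\it Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. 69 (1982), 171--208.

\bibitem{CdS} R. Coleman, E. de Shalit, {\it $p$-adic regulators on curves and special values of $p$-adic $L$-functions}, Invent. Math. 93 (1988), 239--266.

\bibitem{DG} P. Deligne, A. Goncharov, {\it Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem{FP} J. Fresnel, M. van der Put, {\it Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem{Fu} H. Furusho, {\it $p$-adic multiple zeta values I}, Invent. Math. 155 (2004), 253--286.

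\bibitem{FJ} H. Furusho, D. Jarossay, {\it $p$-adic multiple zeta values and binomial multiple harmonic sums}, arXiv:2511.23255.

\bibitem{J1} D. Jarossay, {\it A bound on the norm of overconvergent $p$-adic multiple polylogarithms}, arXiv:1503.08756.

\bibitem{J2} D. Jarossay, {\it Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.

\bibitem{J3} D. Jarossay, {\it Pro-unipotent harmonic actions and dynamical properties of $p$-adic cyclotomic multiple zeta values}, arXiv:1610.09107.

\bibitem{J4} D. Jarossay, {\it An explicit theory of $\pi_1^{\rm un,crys}(\mathbb{P}^1-\{0,\mu_N,\infty\})$, V-1: The Frobenius extended to $\pi_1^{\rm un,DR}(\mathbb{P}^1-\{0,\mu_{p^\alpha N},\infty\})$}, arXiv:1708.08009.

\bibitem{KL} E. Katz, D. Litt, {\it $p$-adic iterated integration and the Frobenius and monodromy operators on semistable curves}, arXiv:2202.05340.

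\bibitem{Ka} M. Kawashima, {\it Linear independence of periods related to polylogarithms}, arXiv:2605.17756.

\bibitem{So} V. N. Sorokin, {\it On the linear independence of values of generalized polylogarithms}, Sb. Math. 192 (2001), 1225--1239.

\bibitem{U1} S. \"Unver, {\it $p$-adic multi-zeta values}, J. Number Theory 108 (2004), 111--156.

\bibitem{U2} S. \"Unver, {\it Cyclotomic $p$-adic multi-zeta values in depth two}, arXiv:1302.6406.

\bibitem{U3} S. \"Unver, {\it Cyclotomic $p$-adic multi-zeta values}, arXiv:1701.05729.

\bibitem{Vo} V. Vologodsky, {\it Hodge structure on the fundamental group and its application to $p$-adic integration}, Moscow Math. J. 3 (2003), 205--247.

\bibitem{Ya} G. Yamashita, {\it Bounds for the dimensions of $p$-adic multiple $L$-value spaces}, Doc. Math., Extra Volume Suslin (2010), 687--723.

\end{thebibliography}

\end{document}
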